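\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^N}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\E}{\mathcal{E}}

\title{The critical Poincar\'e--Sobolev equation\\ in the hyperbolic space:\\
sign changing solutions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the problem
$-\Delta_{\Bn}u-\la u=|u|^{\frac4{N-2}}u$, $u\in H^1(\Bn)$, with $N\ge3$ and
$\la<\frac{(N-1)^2}4$, has a nontrivial solution. It has one if and only if
$\la>\frac{N(N-2)}4$, and then it has nonradial sign changing solutions of
arbitrarily large energy. This includes $N=3$, where there are neither positive
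nor radial solutions and no nontrivial solution was known.
\end{abstract}

\section{Introduction}

This article is about the existence and multiplicity of solutions of
\begin{equation}\label{P}
-\Delta_{\Bn}u-\la u=|u|^{2^*-2}u,\qquad u\in H^1(\Bn),
\end{equation}
where $\Bn$ is the ball model of the hyperbolic space, $N\ge3$,
$2^*=\frac{2N}{N-2}$ and $\la<\frac{(N-1)^2}4$.

Mancini and Sandeep \cite{MS} showed that \eqref{P} has a positive solution
exactly when $N\ge4$ and $\la>\frac{N(N-2)}4$. For $\la$ in this range and
$N\ge7$, Bhakta and Sandeep \cite{BS} found a radial sign changing solution.
They also showed that there is none when $N=3$. Ganguly and Sandeep \cite{GS}
obtained infinitely many radial solutions for $N\ge7$, and proved that there is
no nontrivial solution at all if $\la\le\frac{N(N-2)}4$. Recently Manna and Manna
\cite{MM} found $\lfloor N/4\rfloor$ nonradial sign changing solutions for
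$N\ge4$. To our knowledge, existence for $N=3$, infinite multiplicity for
$N=4,5,6$, and infinite multiplicity of nonradial solutions in any dimension have
remained open.

Theorem \ref{main} answers these three questions: \emph{for every $N\ge3$ and
every $\frac{N(N-2)}4<\la<\frac{(N-1)^2}4$, problem \eqref{P} has a sequence of
nonradial sign changing solutions whose energy tends to infinity.} By \cite{GS}
the lower bound on $\la$ is sharp.

For $N\ge4$ we use equivariant minimisation, as Clapp and L\'opez R\'ios
\cite{CL} did in $\R^N$ and Manna and Manna \cite{MM} did in $\Bn$. Our only
addition is a sequence of groups whose least energy levels diverge.

The main work is in dimension three, where no such groups exist. Sun, Wei and
Yang \cite{SWY} solved the Brezis--Nirenberg problem in the Euclidean ball of
$\R^3$ with a ring of sign changing bubbles. We borrow their building block: the
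solution of \cite{DMPP}, which is nondegenerate by \cite{MW}, inverted at one of
its zeros so that it decays like a dipole. The use of the number of bubbles as a
parameter goes back to Wei and Yan \cite{WY}. The ring in \cite{SWY} is held in
place by the boundary of the ball, and the hyperbolic space is homogeneous, so we
need another mechanism.

We take two positive bubbles, which attract each other. In the plane between them
we put $n$ concentric rings of $k$ blocks each. A ring acts like a thin grounded
wire of capacity about $1/\log k$. With $n$ comparable to $\log k$, the rings can
be made to cancel the attraction up to a very small remainder. Two weak effects
are then visible. The negative mass of the Green function tends to shrink the
configuration, and the $L^2$ norm of the dipoles tends to expand it. They balance
at a small scale, whatever the value of $\la\in(\frac34,1)$.

Section 2 contains the preliminaries. Section 3 proves the compactness result
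needed for $N\ge4$, and Section 4 the estimates needed for $N=3$. The main theorem
is stated and proved in Section 5. The electrostatic problem for the rings is
solved in the appendix.

\section{Preliminaries}

\noindent{\bf Conformal change of metric.}
Let $B$ be the Euclidean unit ball, $h(x)=\frac2{1-|x|^2}$ and
$\mu=\la-\frac{N(N-2)}4$. We assume $0<\mu<\frac14$. The substitution
$v=h^{\frac{N-2}2}u$ turns \eqref{P} into
\begin{equation}\label{EE}
-\Delta v-\mu h^2v=|v|^{2^*-2}v,\qquad v\in H:=H^1_0(B).
\end{equation}
We give $H$ the norm $\|v\|^2=\int(|\na v|^2-\mu h^2v^2)$. It is equivalent to the
Dirichlet norm, and to the $H^1(\Bn)$ norm of $u$. We write $|\cdot|_q$ for the
$L^q$ norm. Solutions are the critical points of
$J(v)=\frac12\|v\|^2-\frac1{2^*}|v|_{2^*}^{2^*}$, and by \cite{Pa} it is enough to
find critical points in a symmetric subspace. For a diffeomorphism $g$ put
$g^*v=|\det Dg|^{1/2^*}v\circ g$. This preserves $|v|_{2^*}$, and also the
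Dirichlet integral if $g$ is a M\"obius map.

\medskip
In the rest of this section $N=3$ and $\kappa=\sqrt{1-\la}>0$.

\medskip
\noindent{\bf The Green function.}
Let $G_0(x,y)=(4\pi|x-y|)^{-1}$ and let $d$ be the hyperbolic distance from $x$ to
$y$. The Green function of $-\Delta-\mu h^2$ is
\[
G(x,y)=\sqrt{h(x)h(y)}\,\frac{e^{-\kappa d}}{4\pi\sinh d}=:G_0(x,y)-K(x,y).
\]
Kernels and their integral operators are denoted by the same letter. We have
$2\sinh\frac d2=\sqrt{h(x)h(y)}\,|x-y|$, and the function
$(2\sinh\frac d2)^{-1}-e^{-\kappa d}/\sinh d=\kappa+\frac\mu2d+\cdots$ is analytic
in $d$. Hence $K=K_1+|x-y|K_2$ with $K_1,K_2$ smooth on $B\times B$ and
\begin{equation}\label{K}
K_1(x,x)=\frac{\kappa h(x)}{4\pi},\qquad K_2(x,x)=\frac{\mu h(x)^2}{8\pi}.
\end{equation}

\noindent{\bf A nondegenerate solution.}
We use the following result of del Pino, Musso, Pacard and Pistoia \cite{DMPP}
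(existence) and of Musso and Wei \cite{MW} (nondegeneracy).

\begin{teor}\label{crown}
There is a sign changing solution $Q\in D^{1,2}(\R^3)$ of $-\Delta Q=Q^5$, even in
$x_3$ and invariant under a nontrivial finite group of rotations about the
$x_3$-axis, with the following property. Put $Z_0=\frac12Q+x\cdot\na Q$. Every
solution $Z\in D^{1,2}(\R^3)$ of $-\Delta Z=5Q^4Z$ is a linear combination of
\[
Z_0,\quad\partial_lQ,\quad x_l\partial_{l'}Q-x_{l'}\partial_lQ\quad(1\le l,l'\le3),
\qquad |x|^2\partial_lQ-2x_lZ_0\quad(l=1,2).
\]
\end{teor}

The nondegeneracy is the three-dimensional case of the theorem in the journal
version of \cite{MW}, on which \cite{SWY} also rests. (The arXiv preprint of
\cite{MW} is written for dimensions at least four.) The hypothesis of that theorem
is $2gg''<(g')^2$ on $(0,\pi)$ for $g(x)=\sum_{j\ge1}j^{-3}(1-\cos jx)$. It holds
because $(g')^2-2gg''$ vanishes at $0$ and has derivative $g\cot\frac x2>0$.

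We identify $\R^2$ with $\{x_3=0\}$ and call a M\"obius map \emph{planar} if it
commutes with the reflection in $\R^2$. By Theorem \ref{crown}, the solutions $Z$
that are even in $x_3$ are exactly the derivatives of $Q$ along the
six-dimensional group of planar M\"obius maps.

We claim that $Q$ has a zero in $\R^2\cup\{\infty\}$ at which its gradient does not
vanish. The function $|x|^2\partial_3Q-2x_3Z_0$ solves the linearised equation, is
odd in $x_3$ and is invariant under the finite rotation group. So it equals
$c\,\partial_3Q$ for some $c$, and $Q$ is invariant under the M\"obius flow of
$(|x|^2-c)e_3-2x_3x$. For $c\le0$ this flow is conjugate to dilations or
translations, which fix no nonzero function of $L^6$. Thus $c>0$, the flow is a
rotation about a circle of $\R^2$, and every orbit meets $\R^2\cup\{\infty\}$.
Hopf's lemma gives a regular zero of $Q$, and the claim follows.

After a planar M\"obius map we may assume that $\lim_{|x|\to\infty}|x|Q(x)\neq0$.
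Then $\mathcal Z=\{\xi\in\R^2:Q(\xi)=0\}$ is compact and contains a point where
$\na Q\ne0$.

\medskip
\noindent{\bf Dipoles.}
For $\xi\in\R^2$ and a rotation $\vartheta$ about the $x_3$-axis let
\[
V_{\xi,\vartheta}(x)=|x|^{-1}Q\big(\xi+\vartheta x/|x|^2\big).
\]
This is a solution of $-\Delta V=V^5$. For bounded $\xi$ we have
\begin{equation}\label{V}
\begin{gathered}
|V_{\xi,\vartheta}|\le\frac{C|Q(\xi)|}{1+|x|}+\frac C{1+|x|^2},\qquad
\int V_{\xi,\vartheta}^5=4\pi Q(\xi),\\
P:=\int xV_{\xi,\vartheta}^5=4\pi\vartheta^{-1}\na Q(\xi),
\end{gathered}
\end{equation}
as one sees by expanding $V=G_0V^5$ at infinity. If $\omega=(\xi,\vartheta)$ and
$\xi\in\mathcal Z$, then $V_\omega\in L^2$. Since $\Delta^2|x|=-8\pi\delta_0$,
\begin{equation}\label{L2}
\iint|x-y|V_\omega^5(x)V_\omega^5(y)\,dx\,dy=-8\pi\int V_\omega^2 .
\end{equation}
For such $\omega$ define
\[
A(\omega)=2\mu\int V_\omega^2,\qquad
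D(\omega)=\frac{\zeta(3)}{4\pi}\big(3(P\cdot e_2)^2-|P|^2\big),\qquad
\beta(\omega)=\frac{4A^3}{27D^2}.
\]
The set $\Omega=\{\omega:\xi\in\mathcal Z,\ D(\omega)>0\}$ is a nonempty smooth
surface on which these functions are smooth. As $A$ is continuous and positive for
all $\xi\in\mathcal Z$, the sublevel sets of $\beta$ in $\Omega$ are compact. Let
$\beta_0=\min_\Omega\beta>0$.

\section{Compactness under symmetry}

In this section $N\ge4$ and $x=(z_1,z_2,y)\in\mathbb C^2\times\R^{N-4}$. For
$k\ge1$ let $X_k$ be the space of $v\in D^{1,2}(\R^N)$ such that, for all $\theta$,
\[
v(e^{i\theta}z_1,e^{i\theta}z_2,y)=v(x),\qquad v(z_1,e^{i\pi/k}z_2,y)=-v(x).
\]
It contains $\mathrm{Re}(z_1\bar z_2)^k$ times any radial cut-off function. Put
\[
S_k^0=\inf\{|\na v|_2^2:v\in X_k,\ |v|_{2^*}=1\},\qquad
S_k=\inf\{\|v\|^2:v\in X_k\cap H,\ |v|_{2^*}=1\}.
\]

\begin{teor}\label{cpt}
$S_k$ is attained for every $k$, and $S_k\to\infty$ as $k\to\infty$.
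\end{teor}

\begin{proof}
{\it Step 1: $S_k^0$ is attained and $S_k\to\infty$.}
Let $v_j\in X_{k_j}$ be bounded in $D^{1,2}$, with $|v_j|_{2^*}=1$. By \cite{So}
there are $\var_j$ and $x_j$ such that
$\var_j^{(N-2)/2}v_j(\var_jx+x_j)\rightharpoonup w\ne0$ along a subsequence. The
distance from $x_j$ to $\{z=0\}$ is $O(\var_j)$. Otherwise the circle action would
produce arbitrarily many disjoint balls, each carrying a fixed part of
$\int|v_j|^{2^*}$. So we may take $x_j\in\{z=0\}$, and then the rescaled functions
lie in $X_{k_j}$. If $k_j\to\infty$ we get $w=-w$, which is absurd. Hence
$S_k^0\to\infty$, and so $S_k\to\infty$.

For fixed $k$, apply this to a minimising sequence for $S_k^0$ given by Ekeland's
principle. The limit satisfies $-\Delta w=S_k^0|w|^{2^*-2}w$, so
$S_k^0|w|_{2^*}^2\le S_k^0|w|_{2^*}^{2^*}$. Thus $|w|_{2^*}=1$ and $w$ is a
minimiser.

{\it Step 2: $S_k<S_k^0$.}
The Kelvin transform of $w$ is a $C^2$ solution in $X_k$, so it vanishes at the
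origin. Hence $|w|\le C|x|^{1-N}$ and $|\na w|\le C|x|^{-N}$. Multiply
$\var^{(2-N)/2}w(x/\var)$ by a radial cut-off function supported in $B$. The
Dirichlet integral and the $L^{2^*}$ norm change by $O(\var^N)$, while
$\int h^2v^2\ge c\var^2$. This gives the strict inequality.

{\it Step 3: $S_k$ is attained.}
Take an Ekeland minimising sequence $v_j$. Cover $\Bn$ by unit geodesic balls with
bounded overlap and use the Sobolev inequality on each. This gives a unit geodesic
ball on which $\int|v_j|^{2^*}\ge c$. As in Step 1, the circle action keeps this
ball at bounded distance from $\{z=0\}$. Hyperbolic translations by points of
$\{z=0\}$ preserve $X_k\cap H$, so we may assume that it lies in a fixed compact
subset of $B$.

Suppose $v_j\rightharpoonup0$. Let $\phi\in C_c^\infty(B)$ be radial and equal to
$1$ on that compact set. Testing with $\phi^2v_j$ and using H\"older's inequality,
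\[
S_k^0|\phi v_j|_{2^*}^2\le|\na(\phi v_j)|_2^2
=S_k\int|v_j|^{2^*-2}(\phi v_j)^2+o(1)\le S_k|\phi v_j|_{2^*}^2+o(1).
\]
This contradicts Step 2. So a subsequence has a nonzero weak limit, which is a
minimiser by the argument of Step 1.
\end{proof}

\section{A priori estimates in dimension three}

Let $N=3$, let $n$ be a large integer, and let $k=k(n)$ be given by Lemma
\ref{rings}. In this section we only use that $cn\le\log k\le Cn$. Constants $c,C$
are positive and independent of $n$. We write $a\lesssim b$, or $a=O^*(b)$, if
$|a|\le Cn^Cb$. Any negative power of $k$ absorbs such factors. Let $H_s$ be the
space of $v\in H$ that are even in $x_3$ and invariant under the rotation by
$2\pi/k$ about the $x_3$-axis.

\subsection{The approximate solution}

The parameters are $t,\delta>0$ and, for $1\le i\le n$, numbers $s_i,b_i\in\R$,
$\var_i>0$, an angle $\theta_i$ and a point $\omega_i=(\xi_i,\vartheta_i)\in\Omega$.
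We call them \emph{admissible} if
\begin{equation}\label{adm}
\begin{gathered}
n^{-40}<t<n^{-1},\qquad n^{-40}<k^5\delta,\ k^3\var_i<n^{40},\qquad
|b_i|<n^{40}k^{-2},\\
|s_i|<5,\qquad s_{i+1}-s_i>n^{-3},\qquad\beta(\omega_i)<3\beta_0 .
\end{gathered}
\end{equation}
On the axis we put the two bubbles
$3^{1/4}\delta^{1/2}(\delta^2+|x-y_\pm|^2)^{-1/2}$, where $y_\pm=\pm te_3$. The
$i$-th ring consists of the $k$ functions obtained by rotating
\[
\var_i^{-1/2}\,V_{\xi_i+b_i\na Q(\xi_i),\,\vartheta_i}
\Big(\frac{x-te^{s_i}e_1}{\var_i}\Big)
\]
about the $x_3$-axis through the angles $\theta_i+2\pi l/k$, $0\le l<k$.

Denote these $nk+2$ functions by $V_j$, their centres by $y_j$ and their scales by
$\var_j$. Put $q_j=\int V_j^5$ and $P_j=\int(x-y_j)V_j^5$. On the axis $P_j=0$ and
$q_j=a:=4\pi3^{1/4}\delta^{1/2}$. Let $\rho=n^{-41}/k$, so that the balls
$B(y_j,4\rho)$ are disjoint, and define
\[
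B_j=B(y_j,\rho),\qquad f_j=V_j^5\,1_{B_j},\qquad f=\sum_jf_j,\qquad U=Gf\in H_s .
\]
By \eqref{V} and \eqref{adm}, for $l=0,1,2$,
\begin{equation}\label{mom}
\begin{array}{lll}
\text{on a ring:}& q_j\lesssim k^{-7/2},&\int|x-y_j|^l|f_j|\lesssim k^{-3/2-3l};\\[2pt]
\text{on the axis:}& q_j\lesssim k^{-5/2},&\int|x-y_j|^l|f_j|\lesssim k^{-5/2-5l}.
\end{array}
\end{equation}
Outside $B_j$ we have $|V_j|\lesssim k^{-7/2}/|x-y_j|$ on a ring, and
$|V_j|\lesssim k^{-5/2}/|x-y_j|$ on the axis. So replacing $V_j^5$ by $f_j$ changes
$q_j$ and $P_j$ by $O^*(k^{-10})$, which will be negligible. We shall often use that
for $l\ge1$ the sum of $|x-y_j|^{-l}$ over the centres with $|x-y_j|\ge\rho$ is
$O^*(k^l)$.

\begin{lemma}\label{U}
We have $|U-V_j|\lesssim k^{-5/2}$ on $B(y_j,2\rho)$, and
$|U|\lesssim k^{-5/2}(1+\sum_\pm|x-y_\pm|^{-1})$ outside $\bigcup B_j$. Moreover
\[
|f-U^5|_{6/5}\lesssim k^{-3},\qquad
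\Big|U^4-\sum_jV_j^41_{B_j}\Big|_{3/2}\lesssim k^{-3},\qquad
|U|_6^3\lesssim k^{1/2}.
\]
\end{lemma}

\begin{proof}
For $|x-y_j|\ge2\rho$, subtracting $G(x,y_j)$ under the integral gives
\[
|Gf_j(x)|\le\frac C{|x-y_j|}\Big|\int f_j\Big|+\frac C{|x-y_j|^2}\int|y-y_j||f_j|.
\]
On $B(y_j,2\rho)$ we have $Gf_j-V_j=-Kf_j-G_0(V_j^5-f_j)\lesssim k^{-5/2}$, because
$K$ is locally Lipschitz. Summing and using \eqref{mom} gives the pointwise bounds.
They imply that the $L^6$ norm of $U$ outside $\bigcup B_j$ is $O^*(k^{-2})$. Since
$|V_j^4|_{6/5}+|V_j^3|_{3/2}\le C\var_j^{1/2}$, each $B_j$ contributes
$O^*(k^{-4})$ to the first two norms. There are $O^*(k)$ disjoint balls, so these
norms are $O^*(k^{5/6-4})$. The last bound follows from $|V_j|_6\le C$.
\end{proof}

\subsection{The reduced problem}

Put $\chi=\sqrt5\,Q^2$. The operator $T=\chi G_0\chi$ is compact and self-adjoint on
the even functions in $L^2(\R^3)$. The kernel of $1-T$ consists of the functions
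$\chi Z$, with $Z$ an even solution of the linearised equation. If $E$ is this
kernel and $\Pi$ is the orthogonal projection on $E$, then
\begin{equation}\label{model}
(\psi,\gamma)\longmapsto(\psi-T\psi-T\gamma,\ \Pi\psi)
\end{equation}
is invertible on $L^2\times E$. This remains true for every nearby space $E$ of the
same dimension. We fix such a space $E\subset C_c^\infty(\R^3\setminus\mathcal Z)$.

On a ring, $V_j=g_j^*Q$ for a planar M\"obius map $g_j$. The unitary map
$\psi\mapsto|\det Dg_j|^{1/2}\psi\circ g_j$ conjugates $T$ to $\chi_jG_0\chi_j$,
where $\chi_j=\sqrt5\,V_j^2$. It takes $E$ to a space $E_j$ of functions supported
in $B(y_j,C\var_j)\subset B_j$. We do the same on the axis, with the positive bubble
in place of $Q$. There, among functions invariant under the rotation by $2\pi/k$,
the kernel is generated by dilation and vertical translation, and we take $E$ to
consist of axially symmetric functions. Let $\Pi_j$ be the orthogonal projection on
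$E_j$. We impose the constraints
\begin{equation}\label{con}
\Pi_j\big(\chi_j(v-V_j)\big)=0\qquad\text{for all }j .
\end{equation}

\begin{prop}\label{red}
For admissible parameters, $J$ has exactly one critical point $v$ on the affine
subspace \eqref{con} of $H_s$ with $\|v-U\|\le1/k$. It satisfies
$\|v-U\|\lesssim k^{-3}$. The function $F=J(v)$ of the parameters is smooth, and
$F=J(U)+O^*(k^{-6})$. At a critical point of $F$, $v$ solves \eqref{EE}.
\end{prop}

\begin{proof}
{\it Step 1: the linear problem.}
Define $R\phi=(\chi_j1_{B_j}\phi)_j$. It maps $H_s$ to the symmetric part of the
Hilbert sum $\bigoplus_jL^2(\R^3)$. The entries of $RR^*$ are the operators
$\chi_j1_{B_j}G\chi_{j'}1_{B_{j'}}$. Since $|\chi_j|_2^2\le C\var_j$, an
off-diagonal entry has norm at most $C(\var_j\var_{j'})^{1/2}/|y_j-y_{j'}|$. The row
sums of these bounds are $O^*(k^{-2})$. The diagonal entries differ from
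$\chi_jG_0\chi_j$ by $o(1)$, uniformly in $j$. By Schur's test,
$RR^*=\bigoplus\chi_jG_0\chi_j+o(1)$. In particular $\|R\|\le C$.

Let now $\Pi=\bigoplus\Pi_j$, and consider the following system for $\phi\in H_s$
and a symmetric $\gamma\in\bigoplus E_j$:
\[
\phi-R^*R\phi-R^*\gamma=\phi_0,\qquad\Pi R\phi=\gamma_0 .
\]
With $\psi=R\phi$ it is equivalent to
\[
\psi-RR^*(\psi+\gamma)=R\phi_0,\qquad\Pi\psi=\gamma_0,\qquad
\phi=\phi_0+R^*(\psi+\gamma).
\]
The first two equations are a small perturbation of a direct sum of copies of
\eqref{model}. So the system has a unique solution, and
$\|\phi\|+\|\gamma\|\le C(\|\phi_0\|+\|\gamma_0\|)$. By Lemma \ref{U},
$J''(U+\varphi)=1-R^*R+o(1)$ whenever $\|\varphi\|\le1/k$. Hence the same estimate
holds with $J''(U+\varphi)$ in place of $1-R^*R$.

{\it Step 2: the nonlinear problem.}
We must solve $J'(U+\phi)=R^*\gamma$ together with
$\Pi R\phi=(\Pi_j\chi_j(V_j-U))_j$. By Lemma \ref{U}, this last vector and
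$J'(U)=G(f-U^5)$ have norm $O^*(k^{-3})$. On $\{\|\phi\|\le1/k\}$ the nonlinear
remainder has Lipschitz constant $O^*(k^{-1/2})$. The contraction principle gives a
unique solution, with $\|\phi\|\lesssim k^{-3}$. Taylor's formula gives
$F=J(U)+O^*(k^{-6})$. The constraints depend smoothly on the parameters, so $v$ and
$F$ are smooth by the implicit function theorem.

{\it Step 3: the multipliers.}
The parameters of one ring are local coordinates for $g_j$ in the planar M\"obius
group. Vary $g_j$, and the other blocks of its ring symmetrically, along a
one-parameter subgroup. On that ring, \eqref{con} says that
$\int\chi\psi(\tilde v-Q)=0$ for all $\psi\in E$, where $\tilde v=(g_j^{-1})^*v$.
Differentiating the constraints, we find
\[
F'=\langle\gamma,Rv'\rangle=\pm k\int\chi\tilde\gamma\,\mathcal L\tilde v .
\]
Here $\tilde\gamma\in E$ corresponds to $\gamma_j$, and $\mathcal L$ is the first
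order operator that generates the subgroup. On the support of $E$ we have
$\tilde v=Q+o(1)$ in $L^6$. After an integration by parts, the integral is
therefore $\int\chi\tilde\gamma\,\mathcal LQ+o(|\tilde\gamma|_2)$. The functions
$\chi\mathcal LQ$ span $\ker(1-T)$, which is close to $E$. So $\tilde\gamma=0$ at a
critical point of $F$. On the axis we argue in the same way, varying $\delta$ and
$t$ with the rings fixed. Thus $J'(v)=0$.
\end{proof}

To expand $F$ we introduce the functions
\[
\alpha(s)=(2\cosh s)^{-1/2},\qquad
\Gamma(s)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{2\cosh s-2\cos\theta}},
\]
the number $\Lambda_k=\frac1{2k}\sum_{l=1}^{k-1}(\sin\frac{\pi l}k)^{-1}$, and, with
$\Lambda=\Lambda_k$,
\begin{equation}\label{E}
\E(s,m)=2\sum_im_i\alpha(s_i)-\Lambda\sum_im_i^2-\sum_{i\ne i'}m_im_{i'}\Gamma(s_i-s_{i'}).
\end{equation}
Define $m_i$ by $kq_j=-2ae^{s_i/2}m_i$ for $j$ on the $i$-th ring, so that
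$m_i\lesssim1$. On that ring let $h_i=h(y_j)$ and $d_i=2\pi te^{s_i}/k$. Put
\begin{multline}\label{Phi}
\Phi=\frac{a^2}{8\pi t}\big(4\E(s,m)-1\big)+\frac12\sum_{j,j'}q_jq_{j'}K(y_j,y_{j'})\\
+k\sum_i\Big(D(\omega_i)\frac{\var_i^3}{d_i^3}-\frac{h_i^2}4A(\omega_i)\var_i^2\Big).
\end{multline}

\begin{lemma}\label{C0}
$F=c_n+\Phi+O^*(k^{-6})$, where $c_n=\frac13\sum_j\int V_j^6$ does not depend on the
parameters.
\end{lemma}

\begin{proof}
On $B_j$ we have $U^6=V_j^6+6V_j^5(U-V_j)+O^*(k^{-5}V_j^4+k^{-15})$, and
$\int V_j^4\le C\var_j$. Therefore
$\int U^6=6\int fU-5\sum\int V_j^6+O^*(k^{-7})$. Also $\|U\|^2=\int fU$ and
$\int f_jG_0f_j=\int V_j^6+O^*(k^{-12})$. Hence
\begin{equation}\label{JU}
J(U)=c_n+\frac12\sum_j\int f_jKf_j-\frac12\sum_{j\ne j'}\int f_jGf_{j'}+O^*(k^{-7}).
\end{equation}

{\it Diagonal terms.} On the axis,
$\int f_jKf_j=q_j^2K(y_j,y_j)+O^*(k^{-10})$. On a ring, by \eqref{mom}, both the
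contribution of $K_1$ and the quantity $q_j^2K(y_j,y_j)$ are $O^*(k^{-7})$. Replacing
$K_2$ by $K_2(y_j,y_j)$ costs $O^*(k^{-9})$. The function $V_{\xi,\vartheta}^5$ is
Lipschitz in $\xi$ with values in $L^1((1+|x|)dx)$, so setting $b_i=0$ costs
$O^*(k^{-8})$. By \eqref{K} and \eqref{L2},
\[
\tfrac12\int f_jKf_j=\tfrac12q_j^2K(y_j,y_j)-\tfrac14h_i^2A(\omega_i)\var_i^2+O^*(k^{-7}).
\]

{\it Off-diagonal terms.} Taylor's formula, applied in one variable and then in the
other, gives
\[
\int f_jGf_{j'}=(q_j+P_j\cdot\na_x)(q_{j'}+P_{j'}\cdot\na_y)G(y_j,y_{j'})+r_{jj'}.
\]
If both centres lie on rings and their distance is $d$, then \eqref{mom} gives
\[
r_{jj'}\lesssim k^{-15/2}\big(k^{-7/2}d^{-3}+k^{-9/2}d^{-4}+k^{-15/2}d^{-5}\big).
\]
Otherwise $r_{jj'}\lesssim k^{-10}$. So $\sum|r_{jj'}|\lesssim k^{-7}$. We take the
remaining terms in turn.

Terms with one factor $P$ contribute $O^*(k^{-6})$ in total. For the kernel $K$, and
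for pairs that are not on the same ring, this follows from \eqref{mom}, since the
gradient of the kernel is $O^*(1)$. Within a ring, the vector
$\sum_{j'\ne j}\na_xG_0(y_j,y_{j'})$ is radial by symmetry, and the radial component
of each summand is $O^*(|y_j-y_{j'}|^{-1})$. The vector is thus $O^*(k)$, and the
contribution is $O^*(k\cdot k^{-8}\cdot k)$.

Among the terms with two factors $P$, different rings contribute $O^*(k^{-7})$. So
does $K$, because $|\na^2K|\le C/|x-y|$. For the $l$-th neighbour in the same ring,
$1\le|l|\le k/2$, the kernel $G_0$ gives
\[
\var_i^3\,\frac{|P|^2-3(P\cdot e_2)^2+O^*(|l|/k)}{4\pi|l|^3d_i^3},\qquad P=P(\omega_i).
\]
After summation, these terms contribute
$k\sum_iD(\omega_i)\var_i^3d_i^{-3}+O^*(k^{-6})$ to \eqref{JU}.

In the terms $q_jq_{j'}G$, the kernel $K$ completes the second sum in \eqref{Phi}.
For $G_0$, the sum of $q_jq_{j'}/|y_j-y_{j'}|$ over ordered pairs is
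\[
\frac{a^2}t\Big(1-8\sum_im_i\alpha(s_i)+4\Lambda_k\sum_im_i^2
+4\sum_{i\ne i'}m_im_{i'}\Gamma(s_i-s_{i'})+O^*(k^{-1})\Big).
\]
The error comes from replacing the Riemann sum between two different rings by its
integral. Multiplying by $-1/8\pi$ gives the first term of \eqref{Phi}.
\end{proof}

We need derivatives in only a few directions. Consider the following variations
with parameter $\sigma$:
\begin{itemize}
\item[(a)] multiply $t$, $\delta$ and all the $\var_i$ by $e^\sigma$;
\item[(b)] multiply $\delta$ by $e^\sigma$;
\item[(c)] multiply one $\var_i$ by $e^\sigma$;
\item[(d)] add $\sigma\var_i/\rho$ to one $b_i$.
\end{itemize}

\begin{lemma}\label{C1}
If one of these variations is admissible for $|\sigma|\le k^{-1/2}$, then
$\frac d{d\sigma}(F-\Phi)=O^*(k^{-11/2})$ at $\sigma=0$.
\end{lemma}

\begin{proof}
Along each variation $\Phi''\lesssim k^{-5}$, by inspection of \eqref{Phi}. We show
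that $F''\lesssim k^{-5}$ too. The lemma then follows from Lemma \ref{C0} and the
inequality $|g'(0)|\le k^{1/2}\sup|g|+k^{-1/2}\sup|g''|$ on $|\sigma|\le k^{-1/2}$.
It suffices to estimate $F''$ at $\sigma=0$, for arbitrary admissible parameters.

Each variation moves the blocks by M\"obius flows. These are dilations in (a)--(c).
In (d) the generator is $\rho^{-1}(|x-y_j|^2e-2(e\cdot(x-y_j))(x-y_j))$, with a
bounded vector $e\in\R^2$. We cut off the generators symmetrically, in a set
$\mathcal O$ of shells of size $r$:
\begin{itemize}
\item in (a), $r=1$ and $\mathcal O=\{\frac14<|x|<\frac12\}$;
\item in (b), $r=t$ and $\mathcal O=\bigcup_\pm\{\frac t8<|x-y_\pm|<\frac t4\}$;
\item in (c) and (d), $r=\rho$ and $\mathcal O$ is the union of the shells
$\{2\rho<|x-y_j|<3\rho\}$ over the ring.
\end{itemize}
We obtain a vector field $X$, compactly supported in $B$, with
$|D^lX|\le C_lr^{1-l}$. Its flow $\Psi_\sigma$ is conformal outside $\mathcal O$ for
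small $\sigma$. The map $\Psi_\sigma^*$ preserves $H_s$ and $|\cdot|_6$, and it takes
the constraints \eqref{con} exactly to those of the varied parameters.

Write $v_\sigma=\Psi_\sigma^*w_\sigma$ and
$\mathcal B_\sigma(w,\tilde w)=\langle\Psi_\sigma^*w,\Psi_\sigma^*\tilde w\rangle$.
Then $w_\sigma$ is a critical point of
$\frac12\mathcal B_\sigma(w,w)-\frac16|w|_6^6$ on a fixed affine space, with critical
value $F$. Change variables in $\mathcal B_\sigma$. The Dirichlet part becomes the
quadratic form of the conformal Laplacian of a metric of determinant one, and this
metric is Euclidean where $\Psi_\sigma$ is conformal. Hence $\mathcal B_\sigma$ is
smooth in $\sigma$, and $\mathcal B_0'$, $\mathcal B_0''$ are bounded by
$C\|w\|_X\|\tilde w\|_X$, where
\[
\|w\|_X^2=\int_Bw^2+\int_{\mathcal O}\big(|\na w|^2+r^{-2}w^2\big).
\]

We have $\|w\|_X\lesssim\|w\|$. This is clear in (a) and (b). In (c) and (d) it
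follows by applying, in each meridian plane, the two-dimensional inequality
$\int_{|z|<3\rho}w^2\le C\rho^2\log(1/\rho)\|w\|_{H^1(\R^2)}^2$. Next, $U$ solves
$-\Delta U=\mu h^2U$ near $\mathcal O$. Lemma \ref{U} and interior estimates give
$|U|+r|\na U|\lesssim k^{-5/2}$ on $\mathcal O$, and $r^{-2}|\mathcal O|\lesssim1$.
Lemma \ref{U} and \eqref{V} also give $\int U^2\lesssim k^{-5}$. So
$\|v\|_X\lesssim k^{-5/2}$.

Finally $F'=\frac12\mathcal B_\sigma'(w_\sigma,w_\sigma)$. Differentiating the
equation for $w_\sigma$ and using Step 1 of Proposition \ref{red}, we get
$\|w_0'\|\lesssim\|v\|_X$. Therefore
$F''=\frac12\mathcal B_0''(v,v)+\mathcal B_0'(v,w_0')\lesssim\|v\|_X^2\lesssim k^{-5}$.
\end{proof}

\section{Existence and non existence of sign changing solutions}

\begin{teor}\label{main}
Let $N\ge3$ and $\la<\frac{(N-1)^2}4$.
\begin{itemize}
\item[(i)] If $\la\le\frac{N(N-2)}4$, then \eqref{P} has only the trivial solution.
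\item[(ii)] If $\la>\frac{N(N-2)}4$, then \eqref{P} has a sequence of sign changing
solutions $u_l$, none of them radial about any point, with
$\|u_l\|_{H^1(\Bn)}\to\infty$.
\end{itemize}
\end{teor}

Part (i) is the theorem of Ganguly and Sandeep \cite{GS}. We prove (ii).

\medskip
\noindent{\bf Proof for $N\ge4$.}
A multiple of the minimiser in Theorem \ref{cpt} solves \eqref{EE}, and its energy
is $\frac1NS_k^{N/2}\to\infty$. The corresponding $u$ is odd under an isometry
$\tau$, so it changes sign. Suppose $u$ is radial about a point. If $\tau$ fixes this
point, then $u=-u$. If not, $u$ is radial about two different points and hence
constant. Both are impossible. \qed

\medskip
\noindent{\bf Proof for $N=3$.}
We find a critical point of $F$ for every large $n$. Let $\ell=1-4\E$,
$\nu=1-\sum_im_ie^{s_i/2}$, and let $\ell_n$ and $\mathcal N$ be as in Lemma
\ref{rings}.

{\it Step 1: coordinates.}
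For $(s,m)$ near $\mathcal N$ and $\omega_i\in\Omega$ put
\[
t_0=\frac\ell{8\kappa\nu^2},\qquad
W_i=k\beta(\omega_i)\Big(\frac{2\pi t_0e^{s_i}}k\Big)^6,\qquad W=\sum_iW_i .
\]
We replace $t,\delta,\var_i$ by variables $\tau_1,\tau_2,Y_i$ near $0$, defined by
\[
\frac{\kappa\nu^2a^2}\pi=6We^{\tau_1},\qquad t=t_0e^{\tau_2},\qquad
\var_i=\frac{2A(\omega_i)}{3D(\omega_i)}\,d_i^3\,e^{Y_i}.
\]
We replace $b_i$ by $m_i$, using the equation
\begin{equation}\label{b}
4\pi k\var_i^{1/2}Q\big(\xi_i+b_i\na Q(\xi_i)\big)=-2ae^{s_i/2}m_i .
\end{equation}
It determines a unique small $b_i$, since $Q(\xi_i)=0$ and $\na Q(\xi_i)\ne0$. Assume
$(s,m)\in\mathcal N$ and $\beta(\omega_i)\le2\beta_0$. By Lemma \ref{rings},
$cn^{-5}\le t\le Cn^{-4}$, and up to bounded factors
\[
W_i\sim W/n,\qquad\delta\sim W\sim nt^6k^{-5},\qquad\var_i\sim t^3k^{-3},\qquad
|b_i|\sim n^{-1/2}t^{3/2}k^{-2}.
\]
So the parameters are admissible, and remain so along (a)--(d) for
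$|\sigma|\le k^{-1/2}$.

{\it Step 2: the leading term.}
Let $\Phi_0$ be obtained from \eqref{Phi} by replacing $K(y_j,y_{j'})$ by
$K(0,0)=\kappa/2\pi$ and $h_i$ by $2$. As $\sum_jq_j=2a\nu$,
\[
\Phi_0=6We^{\tau_1}(1-e^{-\tau_2})+e^{6\tau_2}\sum_iW_i\big(2e^{3Y_i}-3e^{2Y_i}\big).
\]
We have $\sum_j|q_j|\le4a$. When the other new coordinates are fixed, $q_j$ is
proportional to $a$ and $y_j$ to $t$. Hence $\Phi-\Phi_0$ and its first derivatives
in $\tau_1,\tau_2,Y_i$ are $O(tW)$. By \eqref{b}, the derivatives of $b_i$ in these
variables are $O^*(k^{-2})$. So each of these directions is a combination of
(a)--(d) with coefficients $O^*(1)$. Since $W\ge cn^{-29}k^{-5}$, Lemmas \ref{C0} and
\ref{C1} give
\begin{equation}\label{close}
F-c_n-\Phi_0=O(n^{-4}W),
\end{equation}
and the same bound for the first derivatives in $\tau_1,\tau_2,Y_1,\dots,Y_n$.

Now $6e^{\tau_1}(1-e^{-\tau_2})-e^{6\tau_2}=-1+6\tau_1\tau_2-21\tau_2^2+\cdots$ has a
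nondegenerate saddle at the origin. By the Morse lemma there are coordinates
$(Y_0,Y_-)$, independent of $n$, in which it equals $-1+Y_0^2-Y_-^2$. Thus
\begin{equation}\label{nf}
\Phi_0=W\big(-1+Y_0^2-Y_-^2\big)+e^{6\tau_2}\sum_iW_i\,\eta(Y_i),
\end{equation}
where $\eta(Y)=2e^{3Y}-3e^{2Y}+1=3Y^2+O(Y^3)$ is nonnegative.

{\it Step 3: behaviour on the boundary.}
Fix a small constant $c_0>0$. Write $Y=(Y_0,\dots,Y_n)$ and
$\mathcal C=[-\frac1n,\frac1n]^{n+1}$. Let $\mathcal P$ be the compact set of those
$p=(s,m,\theta,\omega,Y_-)$ for which
\[
(s,m)\in\mathcal N,\qquad\beta(\omega_i)\le2\beta_0\ \text{ for all }i,\qquad
|Y_-|\le c_0 .
\]
Let $p_*\in\mathcal P$ have $Y_-=0$ and minimise $W$, and let $W_*$ be the minimum.

At a boundary point of $\mathcal P$ one of three things happens. If $\ell=n\ell_n$,
then $W\ge cn^6W_*$. If $\beta(\omega_i)=2\beta_0$, replacing $\omega_i$ by a
minimiser of $\beta$ halves $W_i$, so $W\ge(1+c/n)W_*$. Otherwise $|Y_-|=c_0$. In all
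cases \eqref{close} and \eqref{nf} give $F-c_n\le-(1+c/n)W_*$ for $Y\in\mathcal C$.
On the other hand $F-c_n\ge-(1+Cn^{-4})W_*$ on $\{p_*\}\times\mathcal C$. Therefore
\begin{equation}\label{gap}
\max_{\partial\mathcal P\times\mathcal C}F<\min_{\{p_*\}\times\mathcal C}F .
\end{equation}
On the face $Y_i=\pm\frac1n$ of $\mathcal P\times\mathcal C$, where $0\le i\le n$,
\eqref{nf} gives $\pm\partial_{Y_i}\Phi_0\ge cn^{-2}W$. By \eqref{close},
\begin{equation}\label{face}
\pm\partial_{Y_i}F>0\qquad\text{on the face }Y_i=\pm\tfrac1n .
\end{equation}

{\it Step 4: the critical point.}
We use Wa\.zewski's retraction argument. Suppose that $F$ has no critical point in
$\mathcal P\times\mathcal C$. Follow the flow of $\na F$, for a product metric, from
$(p_*,Y)$. By compactness, every trajectory leaves $\mathcal P\times\mathcal C$ in
finite time. By \eqref{gap} it never reaches $\partial\mathcal P\times\mathcal C$. By
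\eqref{face} it leaves, transversally, as soon as it meets
$\mathcal P\times\partial\mathcal C$. The exit time is therefore continuous in $Y$,
and it is zero on $\partial\mathcal C$. The $Y$-component of the exit point is then a
retraction of $\mathcal C$ onto $\partial\mathcal C$, which is impossible.

So $F$ has a critical point, and Proposition \ref{red} gives a solution $v$ of
\eqref{EE}. Its energy is $c_n+o(1)\to\infty$. It changes sign, because on each ball
$B_j$ of a ring it is close to $g_j^*Q$ in $L^6$. It is not radial about any point,
because for $N=3$ there is no radial sign changing solution \cite{BS}. \qed

\begin{rmk}\rm
Theorem \ref{crown} is used only for $N=3$. The two inequalities
$\frac34<\la<1$ enter the construction through $A>0$ and $\kappa>0$. We make no claim
about the endpoint $\la=\frac{(N-1)^2}4$, where $H^1(\Bn)$ is no longer the energy
space, nor about radial sign changing solutions for $N=4,5,6$.
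\end{rmk}

\section{Appendix}

Here we study the function $\E$ of \eqref{E}, for $s_1<\dots<s_n$ and $m_i\ge0$.

\begin{lemma}\label{rings}
For every large $n$ there is an integer $k$, with $cn\le\log k\le Cn$, such that for
$\Lambda=\Lambda_k$ the number $\ell_n=\inf(1-4\E)$ lies in $[n^{-5},2n^{-5}]$. The
set $\mathcal N=\{1-4\E\le n\ell_n\}$ is compact, and on it
\[
|s_i|\le4,\qquad\frac cn\le m_i\le\frac Cn,\qquad s_{i+1}-s_i\ge\frac c{n^2},\qquad
c\le1-\sum_im_ie^{s_i/2}\le1 .
\]
\end{lemma}

\begin{proof}
The function $\Gamma$ is even and strictly decreasing in $|s|$, and
$\Gamma(s)+\frac1\pi\log|s|$ has a finite limit at $0$. Hence
$\Gamma(d)-\Gamma(2d)\ge c$ for $0<d\le8$. Jensen's inequality gives
$\Gamma(s)\ge e^{-|s|/2}$. We also have
\begin{equation}\label{poisson}
\int_\R\Gamma(y-s)\alpha(y)^3dy=\alpha(s),\qquad\int_\R\alpha^4=\frac12,\qquad
\int_\R\alpha^3\le1 .
\end{equation}
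The first identity is Poisson's formula in the upper half space, at the point $e_3$,
for the function $|x-e^se_1|^{-1}$. The last bound follows from
$\int\alpha^2=\pi/2$ and the Cauchy--Schwarz inequality. For any $\Lambda>0$ let
$M_n=M_n(\Lambda)=\sup\E$, and put $\Sigma=\sum_im_i\alpha(s_i)$.

{\it Step 1: adding a ring.}
Let $\hat u(y)=\alpha(y)-\sum_im_i\Gamma(y-s_i)$. By \eqref{poisson},
$\int\hat u\,\alpha^3=\frac12-\Sigma$. If $\Sigma\le\frac12$, it follows that
$\hat u\ge\frac12-\Sigma$ on a set of positive measure. A new ring at $y$ with weight
$m$ increases $\E$ by $2m\hat u(y)-\Lambda m^2$. So we can add a ring and gain at
least
\begin{equation}\label{gain}
\big(\tfrac12-\Sigma\big)^2/\Lambda .
\end{equation}
Maximising $\E(s,\theta m)$ over $\theta\ge0$ gives $\Sigma^2\le M_n(2\Sigma-\E)$,
that is,
\begin{equation}\label{Sig}
(\Sigma-M_n)^2\le M_n(M_n-\E).
\end{equation}

{\it Step 2: the choice of $k$.}
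Since $\alpha^2\le\frac12$, we have $M_n\le n/(2\Lambda)$. If $M_n\le\frac14$, then
$M_j\le\frac14$ for all $j\le n$. Applying \eqref{gain} and \eqref{Sig} to maximising
sequences, we get $M_{j+1}\ge M_j+1/(16\Lambda)$ for $0\le j<n$, and so
$\Lambda\ge n/4$. The substitution $m\mapsto m/\Lambda$ shows that
$\Lambda M_n(\Lambda)$ is nondecreasing in $\Lambda$, while $M_n(\Lambda)$ is
nonincreasing. Finally, the function
$\frac1{\sin\pi y}-\frac1{\pi y}-\frac1{\pi(1-y)}$ is $C^1$ on $[0,1]$, so
$\Lambda_k=\frac1\pi\log k+\text{const}+O(1/k)$.

Let $k\ge2$ be the first integer with $1-4M_n(\Lambda_k)\ge n^{-5}$. Then
$\Lambda_k\ge n/4$ and $\Lambda_{k-1}\le4n$, so $\log k$ is comparable to $n$. Also
$M_n(\Lambda_k)\ge M_n(\Lambda_{k-1})-O(1/k)$, so $\ell_n\le2n^{-5}$.

{\it Step 3: bounds on $\mathcal N$.}
On $\mathcal N$ we have $M_n-\E\le n^{-4}$, so $\Sigma\le\frac13$ by \eqref{Sig}. Put
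$u_i=\alpha(s_i)-\sum_{i'\ne i}m_{i'}\Gamma(s_i-s_{i'})$. Removing the $i$-th ring
lowers $\E$ by $2m_iu_i-\Lambda m_i^2$ and does not increase $\Sigma$. By
\eqref{gain} we can then insert it elsewhere and gain $1/(36\Lambda)$. Hence
\[
2m_iu_i-\Lambda m_i^2\ge\frac1{36\Lambda}-n^{-4}\ge\frac1{40\Lambda}.
\]
It follows that $40^{-1/2}\le u_i\le\alpha(s_i)\le1$ and
$1/(80\Lambda)\le m_i\le2/\Lambda$. In particular $|s_i|\le\log40<4$.

Let $d=s_{i+1}-s_i$, and move the rings $i+1,\dots,n$ to the right by $d$. No
interaction term increases, and the one between the rings $i$ and $i+1$ decreases by
at least $cn^{-2}$. The linear part of $\E$ changes by at most $Cd$. So
$cn^{-2}\le Cd+n^{-4}$, which is the bound on the gaps.

For the outermost ring, the inequalities $\alpha(s)\le e^{-s/2}$ and
$\Gamma(s)\ge e^{-|s|/2}$ give
\[
\frac17\le u_n\le e^{-s_n/2}\Big(1-\sum_{i<n}m_ie^{s_i/2}\Big).
\]
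Hence $1-\sum_im_ie^{s_i/2}\ge e^{s_n/2}(\frac17-m_n)\ge c$. These bounds confine
$\mathcal N$ to a compact set on which $\E$ is continuous, so $\mathcal N$ is
compact.
\end{proof}

\end{document}
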